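\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}

\title{Edges and cusps of the free additive convolution by counting roots}
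\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moreillon proved that the density of the free additive convolution of two multi-cut measures of Jacobi type vanishes like a square root at the edges of its support and like a cubic root at its interior zeros. We give a short proof that starts from the existence of the subordination functions. The exponents are found by counting the $k$-th roots of a number that lie in the upper half-plane, and unbounded subordination functions need no separate treatment. The proof also covers measures with atoms or with a singular continuous part.
\end{abstract}

\maketitle

\section{Introduction}

The free additive convolution $\mu_1\boxplus\mu_2$, introduced by Voiculescu~\cite{Voi86}, is the law of the sum of two free self-adjoint variables with laws $\mu_1$ and $\mu_2$. It can seldom be computed explicitly, and its density is usually studied through analytic subordination~\cite{Voi93,Bia98,BB07,CG11}. In this way Belinschi~\cite{Bel08,Bel14} proved that the density is analytic where it is positive and finite. For compactly supported measures he also showed that it is bounded and continuous, unless $\mu_1(\{x\})+\mu_2(\{y\})\geq1$ for some $x,y$. These results do not say how the density vanishes.

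Bao, Erd\H{o}s and Schnelli~\cite{BES20} considered measures of Jacobi type, whose densities follow power laws with exponents in $(-1,1)$ at the endpoints of their supports. When each measure lives on one interval, they showed that so does the convolution, and that its two edges are of square root type. For measures living on several intervals, the number of components of the support was bounded by Moreillon and Schnelli~\cite{MS22}; see~\cite{BBH24} for an extension. Moreillon~\cite[Theorem~2.13]{Mor} then proved that in this multi-cut setting the density has only square root edges and cubic root cusps. The same two exponents occur for the vector Dyson equation~\cite{AEK17} and for convolutions with a freely infinitely divisible law~\cite{Bia97,BWZ}.

The proof in~\cite{Mor} uses the extension of the subordination functions to the real line, the structure of the Nevanlinna measures of $\mu_1$ and $\mu_2$, and the localization estimates of~\cite{MS22}. It then splits into two cases, according to whether or not a subordination function diverges. In each case a local inverse is expanded to third order, and a computation shows that its first three coefficients cannot vanish together.

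In this paper we prove Moreillon's theorem without these ingredients. The argument has three steps. First, an elementary inequality keeps the subordination functions away from the supports of $\mu_1$ and $\mu_2$. Second, we take the value $\zeta$ of the Cauchy-Stieltjes transform as the local variable and consider
\[
H(\zeta)=K_1(\zeta)+K_2(\zeta)+1/\zeta ,
\]
where $K_j$ is a local inverse, on the Riemann sphere, of the transform of $\mu_j$. This function is holomorphic at the point of interest whether or not a subordination function diverges. Third, for $z$ in the upper half-plane, the Schwarz lemma allows the equation $H(\zeta)=z$ at most one solution in the upper half-plane. Near a real point where $H$ has local degree $k\geq4$ there would be at least two. Hence $k\leq3$, which is the theorem.

Several ideas come from earlier work. Localizing the subordination functions by means of inequality~\eqref{key} is the strategy of~\cite{BES20,MS22}; we replace the power law estimates used there by Lemmas~\ref{variance} and~\ref{approach}. The variance identity behind Lemma~\ref{variance} appears in~\cite[Lemma~4.2]{BBH24}, where it is traced to Lehner. The fixed point map in Lemma~\ref{unique} is that of Belinschi and Bercovici~\cite{BB07}, and the formula for $H$ is the additivity of Voiculescu's $R$-transform~\cite{Voi86}. For sample covariance matrices, edges and cusps are read off from the critical points of the inverse transform in~\cite{SC95,HHN}. Root counts bound the multiplicity of real roots in the study of frozen boundaries by Duse and Metcalfe~\cite{DM}, and the bound $k\leq3$ is close in spirit to the boundary Schwarz lemma of Burns and Krantz~\cite{BK94}. None of these results is assumed in our proofs.

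\medskip
\textit{Organization of the paper:} The results are stated in Section~\ref{sec:results}. Section~\ref{sec:prelim} contains three lemmas on a single measure and the root count. The main theorem is proved in Section~\ref{sec:two}. In Section~\ref{sec:semigroup} we apply the same argument to the convolution semigroup.

\medskip
\textit{Notation:} We write $\C^+$ for the open upper half-plane and $\Ch$ for the Riemann sphere. For a probability measure $\mu$ on $\R$ we set
\[
m_\mu(w):=\int_\R\frac{\mu(\dd u)}{u-w},\quad w\in\C\setminus\supp\mu,
\qquad
I_\mu(w):=\int_\R\frac{\mu(\dd u)}{|u-w|^2},\quad w\in\C,
\]
where $I_\mu$ may be infinite and $1/0=\infty$. By the \emph{density} of $\mu$ we mean
\begin{equation}\label{density}
\rho(x):=\frac1\pi\liminf_{\eta\searrow0}\im m_\mu(x+\ii\eta),\qquad x\in\R.
\end{equation}
This is a version of the density of the absolutely continuous part of $\mu$. It agrees with the non-tangential limit used in~\cite{Mor} wherever that limit exists.

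\section{Statement of results}\label{sec:results}

\subsection{The free additive convolution of two measures}
We work with the following class of measures.

\begin{assumption}\label{assumption}
The probability measures $\mu_1$ and $\mu_2$ on $\R$ are compactly supported, and
\begin{enumerate}[label=(\roman*)]
\item $I_{\mu_j}(x)=\infty$ for all $x\in\supp\mu_j$ and $j=1,2$;
\item $\mu_1(\{x\})+\mu_2(\{y\})<1$ for all $x,y\in\R$.
\end{enumerate}
\end{assumption}

\begin{remark}\label{jacobi}
The measures in~\cite[Assumption~2.12]{Mor} are centered, absolutely continuous and supported on finitely many disjoint compact intervals. On each such interval $[A^-,A^+]$, their density is a.e.\ comparable to $(u-A^-)^{s^-}(A^+-u)^{s^+}$ for some $s^\pm\in(-1,1)$. These measures satisfy Assumption~\ref{assumption}. Indeed, (ii) holds because there are no atoms. If $x\in[A^-,A^+]$, then the density is a.e.\ at least $c|u-x|$, with $c>0$, on a small interval having $x$ as an endpoint. This gives~(i).
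\end{remark}

\begin{definition}\label{types}
Let $\rho$ be a density and $E\in\R$. We call $E$ a \emph{square root edge} if, for $x$ near $E$, we have $\rho(x)=0$ on one side of $E$ and
\begin{equation}\label{edge}
\rho(x)=C_1|x-E|^{1/2}+\cO\big(|x-E|^{3/2}\big)
\end{equation}
on the other side and at $E$, with $C_1>0$. We call $E$ a \emph{cusp} if, for all $x$ near $E$,
\begin{equation}\label{cusp}
\rho(x)=C_2|x-E|^{1/3}+\cO\big(|x-E|^{2/3}\big),
\end{equation}
with $C_2>0$.
\end{definition}

Let $\rho$ be the density of $\mu_1\boxplus\mu_2$ and put
\[
\cV:=\partial\{x\in\R:\ \rho(x)>0\}.
\]
A point of $\cV$ is \emph{interior} if it lies in the interior of $\supp(\mu_1\boxplus\mu_2)$, and \emph{exterior} otherwise.

\begin{theorem}\label{main}
Let $\mu_1$ and $\mu_2$ satisfy Assumption~\ref{assumption}. Then $\mu_1\boxplus\mu_2$ is absolutely continuous with bounded density, the set $\cV$ is finite, and
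\begin{enumerate}
\item every exterior point of $\cV$ is a square root edge;
\item every interior point of $\cV$ is a cusp.
\end{enumerate}
\end{theorem}

\begin{remark}
(1.) By Remark~\ref{jacobi}, Theorem~\ref{main} contains~\cite[Theorem~2.13]{Mor}, where the error term in~\eqref{edge} is $\cO(|x-E|)$.
(2.) Condition~(i) also holds for Jacobi measures with exponent $1$, for finitely supported measures, and for the Cantor measure.
(3.) Condition~(ii) cannot be dropped: the free convolution of two symmetric Bernoulli laws is an arcsine law.
\end{remark}

\subsection{The free additive convolution semigroup}
For $t>1$, let $\rho_t$ be the density of the free convolution power $\mu^{\boxplus t}$, and put $\cV_t:=\partial\{x\in\R:\ 0<\rho_t(x)<\infty\}$. Our method gives the following by-product.

\begin{theorem}\label{semigroup}
Let $\mu$ be a compactly supported probability measure with $I_\mu=\infty$ on $\supp\mu$, and let $t>1$. If $E\in\cV_t$ and $\mu(\{E/t\})<1-1/t$, then $E$ is a square root edge or a cusp of $\rho_t$.
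\end{theorem}

This recovers the asymptotics at fixed $t$ in~\cite[Theorem~2.3]{Mor}. The other results of~\cite{Mor} on the semigroup, which concern $t$ tending to a critical value or points coming from heavy atoms, are not treated here.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Cauchy-Stieltjes transform}
In this subsection $\mu$ is a compactly supported probability measure. Its transform $m_\mu$ is holomorphic on $\Ch\setminus\supp\mu$, with $m_\mu(\infty)=0$, and
\begin{equation}\label{imm}
\im m_\mu(w)=I_\mu(w)\im w,\qquad w\in\C\setminus\supp\mu.
\end{equation}

\begin{lemma}\label{variance}
Let $L$ be the diameter of $\supp\mu$. For $w\in\C^+$ and $d:=\dist(w,\supp\mu)$,
\begin{equation}\label{varineq}
\frac1{|m_\mu(w)|^2}-\frac1{I_\mu(w)}\geq\operatorname{Var}(\mu)\Big(\frac d{d+L}\Big)^4 .
\end{equation}
Moreover, the function $h_\mu(w):=-1/m_\mu(w)-w$ satisfies $\im h_\mu\geq0$ on $\C^+$.
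\end{lemma}

\begin{proof}
The variance of $u\mapsto1/(u-w)$ under $\mu$ is
\[
I_\mu(w)-|m_\mu(w)|^2
=\frac12\iint\frac{(u-v)^2}{|u-w|^2|v-w|^2}\,\mu(\dd u)\mu(\dd v)
\geq\frac{\operatorname{Var}(\mu)}{(d+L)^4}.
\]
Dividing by $I_\mu(w)|m_\mu(w)|^2\leq d^{-4}$ gives~\eqref{varineq}. By~\eqref{imm}, we also have $\im h_\mu(w)=\big(I_\mu(w)/|m_\mu(w)|^2-1\big)\im w\geq0$.
\end{proof}

\begin{lemma}\label{approach}
Let $w_n\in\C^+$ converge to a real point $x$ with $I_\mu(x)=\infty$. Then
\[
I_\mu(w_n)\to\infty
\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{|m_\mu(w_n)|^2}{I_\mu(w_n)}\leq\mu(\{x\}).
\]
\end{lemma}

\begin{proof}
The first claim is Fatou's lemma. Fix $\delta>0$ and let $J:=[x-2\delta,x+2\delta]$. We split the integral defining $m_\mu$ and apply the Cauchy-Schwarz inequality on $J$. Once $|w_n-x|<\delta$, this gives
\[
|m_\mu(w_n)|\leq\mu(J)^{1/2}I_\mu(w_n)^{1/2}+1/\delta .
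\]
Divide by $I_\mu(w_n)^{1/2}$, let $n\to\infty$, and then let $\delta\to0$.
\end{proof}

\begin{lemma}\label{inverse}
Let $w_0\in\Ch\setminus\supp\mu$ be such that $\zeta_0:=m_\mu(w_0)$ is real. For every sufficiently small disc $D$ centered at $\zeta_0$, the function $m_\mu$ maps a neighborhood of $w_0$ biholomorphically onto $D$. The inverse $K$ is meromorphic on $D$. It maps $D\cap\C^+$ into $\C^+$ and $D\cap\R$ into $\R\cup\{\infty\}$.
\end{lemma}

\begin{proof}
By~\eqref{imm}, $w_0\in\R\cup\{\infty\}$. If $w_0$ is real, then $m_\mu'(w_0)=I_\mu(w_0)>0$. At infinity, $m_\mu(1/y)=-y+\cO(y^2)$ as $y\to0$. Thus the inverse function theorem applies at $w_0$. The mapping properties of $K$ follow from~\eqref{imm}.
\end{proof}

\subsection{Counting roots}
The next proposition is the source of the exponents $1/2$ and $1/3$.

\begin{proposition}\label{count}
Let $m$ and $\rho$ be the Cauchy-Stieltjes transform and the density of a probability measure. Let $z_n\in\C^+$ be such that $z_n\to E\in\R$ and $m(z_n)\to\zeta_0\in\R$. Suppose that $H$ is meromorphic on a disc $D$ centered at $\zeta_0$, is real on $D\cap\R$ apart from its poles, and satisfies
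\begin{enumerate}[label=(\alph*)]
\item $H(m(z_n))=z_n$ for all large $n$;
\item $m(H(\zeta))=\zeta$ whenever $\zeta\in D\cap\C^+$ and $H(\zeta)\in\C^+$.
\end{enumerate}
Then either $\rho$ vanishes on a neighborhood of $E$, or $E$ is a square root edge, or $E$ is a cusp.
\end{proposition}

\begin{proof}
We first put $H$ in normal form. A meromorphic function has a limit in $\Ch$ at $\zeta_0$, and by~(a) the limit of $H$ is $E$. So $H$ is holomorphic at $\zeta_0$ with $H(\zeta_0)=E$. It is not constant, since $z_n\neq E$. Hence
\[
H(\zeta)=E+(-1)^\ell(\zeta-\zeta_0)^kg(\zeta),
\]
where $k\geq1$, $\ell\in\{0,1\}$, and $g$ has real Taylor coefficients with $g(\zeta_0)>0$. Let $\psi$ be the local inverse of $\zeta\mapsto(\zeta-\zeta_0)g(\zeta)^{1/k}$, with the principal branch of the root. For small $r>0$, it maps the disc $|s|<r$ biholomorphically onto a neighborhood of $\zeta_0$ in $D$, and
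\begin{equation}\label{normal}
H(\psi(s))=E+(-1)^\ell s^k,\qquad \psi(s)=\zeta_0+c_1s+c_2s^2+\cdots,
\end{equation}
with real coefficients and $c_1>0$. Since $|\im s^p|\leq p|s|^{p-1}|\im s|$, we have
\begin{equation}\label{impsi}
\im\psi(s)=\big(c_1+2c_2\re s+\cO(|s|^2)\big)\im s .
\end{equation}
After decreasing $r$, we may therefore assume that $\im\psi(s)$ has the sign of $\im s$.

Now let $z\in\C^+$ with $|z-E|<r^k$, and consider the equation
\begin{equation}\label{roots}
(-1)^\ell s^k=z-E .
\end{equation}
With $\vartheta:=\arg(z-E)\in(0,\pi)$, its roots in $\C^+$ are the numbers
\[
|z-E|^{1/k}\,\mathrm{e}^{\ii(\vartheta+p\pi)/k},\qquad p\in\{0,\dots,k-1\},\quad p\equiv\ell\pmod2 .
\]
Their number $N$ does not depend on $z$. By~(b) and~\eqref{normal}, each such root $s$ satisfies $\psi(s)=m(z)$. As $\psi$ is injective, $N\leq1$. On the other hand, by~(a), $\psi^{-1}(m(z_n))$ is such a root for $z=z_n$ and large $n$. Thus $N=1$, that is, the set $\{0,\dots,k-1\}$ contains exactly one integer of the parity of $\ell$. This leaves
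\[
(k,\ell)\in\{(1,0),\ (2,0),\ (2,1),\ (3,1)\},
\]
and in each of these cases
\[
m(z)=\psi(s(z)),\qquad s(z):=|z-E|^{1/k}\,\mathrm{e}^{\ii(\vartheta+\ell\pi)/k}.
\]

Finally, we let $z$ tend to a real point $x$ near $E$. We obtain $\pi\rho(x)=\im\psi(s(x))$, where $\vartheta=0$ if $x>E$, $\vartheta=\pi$ if $x<E$, and $s(E)=0$. It remains to apply~\eqref{impsi}.

If $k=1$, then $s(x)$ is real and $\rho$ vanishes near $E$. If $k=2$, then $s(x)$ is real on one side of $E$ and equals $\ii|x-E|^{1/2}$ on the other. So $E$ is a square root edge, with $C_1=c_1/\pi$. If $k=3$, then $s(x)$ has argument $\pi/3$ or $2\pi/3$, so that $\im s(x)=\frac{\sqrt3}2|x-E|^{1/3}$ on both sides. So $E$ is a cusp, with $C_2=\sqrt3\,c_1/(2\pi)$.
\end{proof}

\section{Free additive convolution of $\mu_1$ and $\mu_2$}\label{sec:two}

In this section $\mu_1$ and $\mu_2$ satisfy Assumption~\ref{assumption}, and $m:=m_{\mu_1\boxplus\mu_2}$. The measure $\mu_1\boxplus\mu_2$ is compactly supported, being the law of a bounded operator. Apart from this, we only use the following standard result, which holds for arbitrary probability measures on $\R$.

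\begin{proposition}[{\cite{Voi93,Bia98}, \cite[Theorem~4.1]{BB07}, \cite[Theorem~2.1]{CG11}}]
There exist holomorphic functions $\omega_1,\omega_2:\C^+\to\C^+$ such that, for all $z\in\C^+$,
\begin{equation}\label{sub}
m_{\mu_1}(\omega_1(z))=m_{\mu_2}(\omega_2(z))=m(z),\qquad
\omega_1(z)+\omega_2(z)+\frac1{m(z)}=z .
\end{equation}
\end{proposition}

We first recall why these equations determine $m(z)$ at each fixed $z$.

\begin{lemma}\label{unique}
Let $z,\zeta,w_1,w_2\in\C^+$ satisfy $m_{\mu_1}(w_1)=m_{\mu_2}(w_2)=\zeta$ and $w_1+w_2+1/\zeta=z$. Then $\zeta=m(z)$.
\end{lemma}

\begin{proof}
The equations give $w_2=z+h_{\mu_1}(w_1)$ and $w_1=z+h_{\mu_2}(w_2)$. So $w_1$ is a fixed point of
\[
f(w):=z+h_{\mu_2}\big(z+h_{\mu_1}(w)\big),
\]
and by~\eqref{sub} so is $\omega_1(z)$. By Lemma~\ref{variance}, $f$ is holomorphic on $\C^+$ with $\im f\geq\im z$. It is thus a self-map of $\C^+$ different from the identity, and by the Schwarz lemma it has at most one fixed point. Hence $w_1=\omega_1(z)$ and $\zeta=m(z)$.
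\end{proof}

Next we localize the subordination functions. This is the only step that uses conditions (i) and (ii) of Assumption~\ref{assumption}.

\begin{proposition}\label{localize}
There is $\delta>0$ such that $\dist(\omega_j(z),\supp\mu_j)\geq\delta$ for all $z\in\C^+$ and $j=1,2$.
\end{proposition}

\begin{proof}
Write $I_j(z):=I_{\mu_j}(\omega_j(z))$. By~\eqref{imm}, $\im\omega_j(z)=\im m(z)/I_j(z)$. Taking imaginary parts in the last equation of~\eqref{sub} and dividing by $\im m(z)$, we get
\begin{equation}\label{key}
\frac1{I_1(z)}+\frac1{I_2(z)}>\frac1{|m(z)|^2}.
\end{equation}
Suppose that the claim fails, say for $j=1$. By compactness there are $z_n\in\C^+$ with $\omega_1(z_n)\to w_1\in\supp\mu_1$ and $\omega_2(z_n)\to w_2\in\Ch$.

If $w_2\in\supp\mu_2$, we multiply~\eqref{key} by $|m(z_n)|^2$ and apply Lemma~\ref{approach} to both measures, as condition~(i) permits. This yields $\mu_1(\{w_1\})+\mu_2(\{w_2\})\geq1$, contrary to~(ii).

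If $w_2\notin\supp\mu_2$, then $\omega_2(z_n)$ stays away from $\supp\mu_2$. By~(ii), $\mu_2$ is not a point mass, so it has positive variance. Hence~\eqref{key} and Lemma~\ref{variance} give
\[
\frac1{I_1(z_n)}>\frac1{|m(z_n)|^2}-\frac1{I_2(z_n)}\geq c
\]
for some $c>0$ and all $n$. This contradicts $I_1(z_n)\to\infty$, which holds by~(i) and Lemma~\ref{approach}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{localize} and~\eqref{sub}, $|m|\leq1/\delta$ on $\C^+$. By Stieltjes inversion, $\mu_1\boxplus\mu_2$ is therefore absolutely continuous with bounded density.

Let $E\in\cV$. Every neighborhood of $E$ contains a zero of $\rho$, so by~\eqref{density} there are $z_n\in\C^+$ with $z_n\to E$ and $\im m(z_n)\to0$. Passing to a subsequence, we may assume that $\omega_j(z_n)\to w_j\in\Ch$ for $j=1,2$. By Proposition~\ref{localize}, $w_j\notin\supp\mu_j$. Therefore $m(z_n)$ converges to
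\[
\zeta_0:=m_{\mu_1}(w_1)=m_{\mu_2}(w_2),
\]
and $\zeta_0$ is real. Let $K_j$ be the local inverse of $m_{\mu_j}$ at $w_j$ from Lemma~\ref{inverse}, both defined on the same disc $D$ centered at $\zeta_0$. Set
\[
H(\zeta):=K_1(\zeta)+K_2(\zeta)+1/\zeta,\qquad\zeta\in D .
\]
This function is meromorphic, and real on $D\cap\R$ apart from its poles. For large $n$ we have $K_j(m(z_n))=\omega_j(z_n)$, so~\eqref{sub} gives condition~(a) of Proposition~\ref{count}. If $\zeta\in D\cap\C^+$ and $H(\zeta)\in\C^+$, then $K_1(\zeta)$ and $K_2(\zeta)$ lie in $\C^+$, and Lemma~\ref{unique} gives $m(H(\zeta))=\zeta$. This is condition~(b).

Since $E\in\cV$, the density does not vanish identically near $E$. By Proposition~\ref{count}, $E$ is a square root edge or a cusp. A square root edge is an exterior point and a cusp is an interior point, so (1) and (2) follow. In both cases $E$ is isolated in $\cV$. As $\cV$ is a closed subset of the compact support, it is finite.
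\end{proof}

\begin{remark}
The points $w_j$ may be infinite. For example, let $\mu_1=\frac12(\delta_{-1}+\delta_1)$, let $\mu_2$ be the standard semicircle law, and take $(w_1,w_2)=(0,\infty)$. Then $\zeta_0=0$, $K_1(\zeta)=\zeta-\zeta^3+\cO(\zeta^5)$ and $K_2(\zeta)=-\zeta-1/\zeta$. The pole cancels in $H(\zeta)=-\zeta^3+\cO(\zeta^5)$. This is the familiar cusp at the origin, with $C_2=\sqrt3/(2\pi)$.
\end{remark}

\section{Free additive convolution semigroup}\label{sec:semigroup}

Let $t>1$ and $m_t:=m_{\mu^{\boxplus t}}$. By~\cite{BB04}, there is a holomorphic function $\omega_t:\C^+\to\C^+$ such that
\begin{equation}\label{subt}
m_\mu(\omega_t(z))=m_t(z),\qquad t\,\omega_t(z)+\frac{t-1}{m_t(z)}=z,\qquad z\in\C^+ .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{semigroup}]
Taking imaginary parts in~\eqref{subt} and using~\eqref{imm}, we find
\[
|m_t(z)|^2>(1-1/t)\,I_\mu(\omega_t(z)).
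\]
Suppose that $z_n\to E$ and $\omega_t(z_n)\to w\in\supp\mu$. By Lemma~\ref{approach}, we then have $\mu(\{w\})\geq1-1/t$ and $|m_t(z_n)|\to\infty$. Now~\eqref{subt} gives $w=E/t$, contrary to the hypothesis. Hence $\omega_t(z)$ stays away from $\supp\mu$ for $z$ near $E$. In particular $\rho_t$ is bounded near $E$, and so $E\in\partial\{\rho_t>0\}$.

As in the proof of Theorem~\ref{main}, we choose $z_n\to E$ with $\im m_t(z_n)\to0$ and $\omega_t(z_n)\to w_0\in\Ch\setminus\supp\mu$. Let $K$ be the local inverse of $m_\mu$ at $w_0$ from Lemma~\ref{inverse}, and put
\[
H(\zeta):=tK(\zeta)+(t-1)/\zeta .
\]
Condition~(a) of Proposition~\ref{count} follows from~\eqref{subt}. For~(b), let $\zeta\in D\cap\C^+$ and $z:=H(\zeta)\in\C^+$. Both $K(\zeta)$ and $\omega_t(z)$ are fixed points of $w\mapsto z+(t-1)h_\mu(w)$, which is a self-map of $\C^+$ different from the identity. So they coincide, and $m_t(z)=\zeta$. Since $\rho_t$ does not vanish identically near $E$, Proposition~\ref{count} completes the proof.
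\end{proof}

\end{document}
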